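\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\vv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}(3,1)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of infinitesimal projective rigidity\\ under Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Heusener and Porti says that a cusped hyperbolic $3$--manifold which is infinitesimally projectively rigid relative to its cusps has infinitely many infinitesimally projectively rigid Dehn fillings. We prove it by a compactness argument and the fact that a matrix whose exponential is the identity is diagonalizable. The proof also shows that, when one cusp is filled, the slopes for which rigidity is lost accumulate in at most three directions.

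\medskip
\noindent\emph{MSC:} 57M50; 53A20\\
\emph{Keywords:} Projective structures; Dehn filling; infinitesimal deformations.
\end{abstract}

\section{Introduction}

Through the Klein model, every hyperbolic manifold is also a real projective manifold. This projective structure can sometimes be deformed, for instance by bending along a totally geodesic surface \cite{JM}. The computations of Cooper, Long and Thistlethwaite \cite{CLT} indicate that this is rare among small closed $3$--manifolds. Heusener and Porti \cite{HP} used Dehn filling to obtain infinite families for which no deformation exists, even to first order. The purpose of this note is to give a short proof of their main theorem.

Throughout, $M$ is a compact, connected, orientable $3$--manifold whose interior has a complete hyperbolic metric of finite volume. Thus $\partial M$ is a union of tori, possibly empty. The holonomy is denoted by
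$$
\rho\colon\pi_1(M)\to SO_0(3,1)\subset SL(4,\R),
$$
and $\pi_1(M)$ acts on $\mathfrak{sl}(4)=\mathfrak{sl}(4,\R)$ by conjugation through $\rho$.

\begin{definition}
We call $M$ \emph{infinitesimally projectively rigid relative to the cusps}, or just \emph{rigid}, if the restriction map
$$
H^1(M;\mathfrak{sl}(4))\to H^1(\partial M;\mathfrak{sl}(4))
$$
is injective. When $M$ is closed this means that $H^1(M;\mathfrak{sl}(4))=0$, and $M$ is then called \emph{infinitesimally projectively rigid}.
\end{definition}

\begin{thm}[{\cite[Theorem~1.4]{HP}}]\label{thm:main}
If $M$ has at least one cusp and is infinitesimally projectively rigid relative to the cusps, then infinitely many Dehn fillings on $M$ are closed, hyperbolic and infinitesimally projectively rigid.
\end{thm}

We shall fill the cusps one at a time. Let $T$ be a component of $\partial M$. A slope $\gamma$ on $T$ is a primitive element of $\pi_1(T)\subset H_1(T;\R)$, up to sign. It determines a \emph{direction} $[\gamma]$ in the projective line $\mathbf PH_1(T;\R)$. We write $M_\gamma$ for the result of filling $T$ along $\gamma$, the other tori being left unfilled. Theorem~\ref{thm:main} follows by induction from the next statement.

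\begin{thm}\label{thm:step}
Assume that $M$ is rigid, and let $T$ be a component of $\partial M$. There is a set $E\subset\mathbf PH_1(T;\R)$ of at most three points such that, for every open set $U\supset E$, the manifold $M_\gamma$ is hyperbolic and rigid for all but finitely many slopes $\gamma$ with $[\gamma]\notin U$.
\end{thm}

The idea is the following. A cocycle on $M_\gamma$ is a representation over $\R[\eps]/(\eps^2)$ that kills $\gamma$. The logarithm of this representation along $\gamma$ exponentiates to the identity, so it is diagonalizable, and it has at most three distinct eigenvalues. After rescaling and letting $\gamma$ go to infinity, we get a matrix whose cube is zero. This is a cubic equation for the limiting direction of $\gamma$.

The proof in \cite{HP} follows a strategy of Kapovich \cite{Kap}. It builds analytic families of cohomology classes over Thurston's deformation space and a determinant whose zeros detect non-rigid fillings. It then shows, using cone manifolds, that the determinant is not identically zero, and invokes the fact that a proper analytic subset misses infinitely many fillings. None of these steps is needed here. Neither are the computations in complex hyperbolic geometry, or the simultaneous choice of curves on all the cusps. The results we quote are the hyperbolic Dehn filling theorem, the infinitesimal rigidity of hyperbolic structures, and Poincar\'e duality.

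Several ingredients come from earlier work. The splitting of $\mathfrak{sl}(4)$ is that of Johnson and Millson \cite{JM}. The two bending cocycles on the torus and the isotropy argument are those of \cite[Section~5]{HP}; we give the short proofs that we need. Harmonic cubics also appear in the description of generalized cusps by Ballas, Cooper and Leitner \cite{BCL}. For deformations in $SO(4,1)$, following Kapovich and Scannell \cite{Kap,Sca}, Francaviglia and Porti \cite{FP} showed by a local study of the variety of representations that non-Fuchsian representations of long fillings force the slopes to have a specific limit. Theorem~\ref{thm:step} is a statement of the same kind. Finally, Daly \cite[Section~2]{Daly} reports forthcoming work of Ballas, Danciger and Lee on projective rigidity for all large slopes in a sector. We have not seen that work, and we claim no priority for conclusions of this type.

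\medskip

Section~\ref{sec:prelim} states the quoted results and fixes notation. In Section~\ref{sec:torus} we attach a cubic to each cohomology class of a cusp. Theorems~\ref{thm:main} and~\ref{thm:step} are proved in Section~\ref{sec:limits}. Section~\ref{sec:slopes}, which is not needed for these proofs, relates $E$ to the rigid slopes of \cite{HP}.

\section{Dehn fillings and infinitesimal deformations}\label{sec:prelim}

\subsection{Three classical results}

The first is the hyperbolic Dehn filling theorem, see \cite[Section~5.8]{Thu} or \cite[Appendix~B]{BP}.

\begin{thm}[Thurston]\label{thm:thurston}
For all but finitely many slopes $\gamma$ on $T$, the interior of $M_\gamma$ has a complete hyperbolic metric of finite volume. For a sequence of distinct such slopes $\gamma_n$, the holonomies of the $M_{\gamma_n}$ can be conjugated so that their pullbacks $\rho_n$ to $\pi_1(M)$ converge to $\rho$.
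\end{thm}

Let $a^*$ denote the adjoint of a matrix $a$ for the Lorentzian form. We have a splitting of $SO_0(3,1)$--modules
$$
\mathfrak{sl}(4)=\so\oplus\vv,\qquad \vv=\{a\mid a^*=a,\ \tr a=0\}.
$$
The second result is the infinitesimal rigidity theorem of Weil \cite{Weil} and, in the cusped case, Garland \cite{Gar}: the restriction $H^1(M;\so)\to H^1(\partial M;\so)$ is injective. Hence
\begin{equation}\label{eq:rigid}
M\text{ is rigid}\iff H^1(M;\vv)\to H^1(\partial M;\vv)\text{ is injective.}
\end{equation}

The third is Poincar\'e duality. The two summands of $\mathfrak{sl}(4)$ are orthogonal for the invariant form $\tr(ab)$, which is therefore non-degenerate on $\vv$. So on each boundary torus $T$ the cup product gives perfect pairings $H^i(T;\vv)\times H^{2-i}(T;\vv)\to\R$. For $i=1$ this is a symplectic form $\omega_T$. For $z,w\in H^1(M;\vv)$, the class $z\cup w\in H^2(M;\R)$ vanishes on the boundary $[\partial M]$, that is,
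\begin{equation}\label{eq:stokes}
\sum_{T\subset\partial M}\omega_T(z|_T,w|_T)=0.
\end{equation}

\subsection{Cocycles as representations}

We compute $H^1$ with cocycles on the fundamental group. Let $\eps^2=0$, and identify $a+\eps b$ with the real $8\times8$ matrix $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$. It has the same eigenvalues as $a$. A map $z$ from the group to $\vv$ is a cocycle for $\rho$ exactly when
$$
\rho^z(g):=(1+\eps z(g))\,\rho(g)
$$
is a representation. Adding to $z$ the coboundary $g\mapsto v-\rho(g)v\rho(g)^{-1}$ conjugates $\rho^z$ by $1+\eps v$.

\subsection{The logarithm on a torus}

The series $\log A=\sum_{j\geq1}(-1)^{j-1}(A-1)^j/j$ defines a continuous function on the open set of matrices whose eigenvalues satisfy $|x-1|<1$. This set contains the unipotent matrices. We have $\exp\log A=A$, and $\log\exp N=N$ for nilpotent $N$. If $A\in SO_0(3,1)$, then $\log A\in\so$, because $(\log A)^*=\log(A^{-1})=-\log A$.

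Fix a basis $\mu,\lambda$ of $\pi_1(T)$. For a representation $\sigma$ of $\pi_1(T)$ close to a unipotent one, define a linear map on $H_1(T;\R)$ by
$$
L_\sigma(p\mu+q\lambda)=p\log\sigma(\mu)+q\log\sigma(\lambda),\qquad p,q\in\R.
$$
The matrix $L_\sigma(t)$ is continuous in $(\sigma,t)$, and conjugating $\sigma$ conjugates it. Since the two logarithms commute,
\begin{equation}\label{eq:exp}
\exp L_\sigma(g)=\sigma(g)\qquad\text{for all }g\in\pi_1(T).
\end{equation}
Note also that $L_{\rho^z}(t)=L_\rho(t)+\eps Y(t)$ for some $4\times4$ matrix $Y(t)$.

\section{The cohomology of the torus}\label{sec:torus}

In this section $\rho$ is the holonomy of a complete cusp $T$, so it maps $\pi_1(T)$ to a lattice of parabolic translations. Put $X=L_\rho$. Choose a basis $e_-,e_1,e_2,e_+$ of $\R^{3,1}$ in which $e_\pm$ are null vectors with product $-1$, the vector $e_+$ is fixed by $\rho$, and $e_1,e_2$ is an orthonormal basis of $\{e_-,e_+\}^\perp$. There are linear coordinates $t=(t_1,t_2)$ on $H_1(T;\R)$, Euclidean for the flat metric of the cusp, such that
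$$
X(t)e_-=t_1e_1+t_2e_2,\qquad X(t)e_j=t_je_+\quad(j=1,2),\qquad X(t)e_+=0.
$$
We write $X(t)=t_1X_1+t_2X_2$. Observe that $X(t)^3=0$.

For a cocycle $z\colon\pi_1(T)\to\vv$, the representation $\rho^z$ is unipotent. Thus $L_{\rho^z}=X+\eps Y$ is defined, and $Y$ is linear in $z$ because $\eps^2=0$. The \emph{cubic} of $z$ is the matrix-valued form
$$
C_z(t):=L_{\rho^z}(t)^3=\eps\,\big(X^2Y+XYX+YX^2\big)(t).
$$
It is linear in $z$. If $z$ is a coboundary, then $C_z(t)$ is conjugate to $X(t)^3=0$. Hence $C_z$ depends only on the class $[z]\in H^1(T;\vv)$.

\begin{lemma}\label{lem:torus}
\begin{enumerate}[(i)]
\item $\dim H^1(T;\vv)=2$.
\item If $[z]\neq0$, then the zeros of $C_z$ lie on three lines through the origin, which meet at angles $\pi/3$. In particular $C_z$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An invariant element $a\in\vv$ commutes with $X_1$ and $X_2$. The vectors $e_-$, $X_1e_-$, $X_2e_-$, $X_1^2e_-$ form our basis, so $a$ is determined by $ae_-$, and
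$$
a=c_0+c_1X_1+c_2X_2+c_3X_1^2
$$
for some real numbers $c_i$. The conditions $\tr a=0$ and $a^*=a$ say that $c_0=c_1=c_2=0$. So $H^0(T;\vv)=\R X_1^2$. By duality $\dim H^2(T;\vv)=1$, and (i) follows from $\chi(T)=0$.

(ii) For $j=1,2$, let $D_j\in\vv$ multiply $e_j$ by $3$ and the other three basis vectors by $-1$. Then $[D_1,X_2]=[D_2,X_1]=0$. Given $\alpha,\beta\in\R$, put
$$
Y(t)=\alpha t_1D_1+\beta t_2D_2 .
$$
The nilpotent matrices $X_1+\eps\alpha D_1$ and $X_2+\eps\beta D_2$ commute, so $g\mapsto\exp(X(g)+\eps Y(g))$ is a representation of $\pi_1(T)$. By the formula for the derivative of $\exp$, it equals $\rho^z$ for the cocycle
\begin{equation}\label{eq:bending}
z(g)=z_{\alpha,\beta}(g)=\int_0^1e^{sX(g)}\,Y(g)\,e^{-sX(g)}\,ds\in\vv,
\end{equation}
and $L_{\rho^z}=X+\eps Y$. With $X=X(t)$ we have
$$
X^2D_1e_-=D_1X^2e_-=-(t_1^2+t_2^2)\,e_+,\qquad XD_1Xe_-=(3t_1^2-t_2^2)\,e_+ .
$$
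These three vectors add up to $(t_1^2-3t_2^2)e_+$. The computation for $D_2$ is symmetric, and therefore
\begin{equation}\label{eq:cubic}
\begin{split}
C_z(t)\,e_-&=\eps\,\big(\alpha(t_1^3-3t_1t_2^2)+\beta(t_2^3-3t_1^2t_2)\big)\,e_+\\
&=\eps\,\operatorname{Re}\big((\alpha+\mathbf i\beta)(t_1+\mathbf it_2)^3\big)\,e_+ .
\end{split}
\end{equation}
For $(\alpha,\beta)\neq(0,0)$, this expression vanishes exactly on three lines meeting at angles $\pi/3$. In particular the linear map $(\alpha,\beta)\mapsto[z_{\alpha,\beta}]$ is injective. By (i) it is onto, which proves (ii).
\end{proof}

\section{Limits of non-rigid fillings}\label{sec:limits}

\begin{lemma}\label{lem:limit}
Let $\gamma_n$ be distinct slopes on $T$ whose directions converge to $[t]$. Assume that every $M_{\gamma_n}$ is hyperbolic and not rigid. Then there is a nonzero class $[z]\in H^1(M;\vv)$ that restricts to zero on each boundary torus $T'\neq T$ and satisfies $C_{z|_T}(t)=0$.
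\end{lemma}

\begin{proof}
Let $\rho_n\to\rho$ be as in Theorem~\ref{thm:thurston}. By \eqref{eq:rigid}, there is a $\vv$--valued cocycle on $\pi_1(M_{\gamma_n})$ that is not a coboundary, but whose restriction to each $T'\neq T$ is one. Let $z_n$ be its pullback to $\pi_1(M)$. It is a cocycle for $\rho_n$, and it is not a coboundary because $\pi_1(M)\to\pi_1(M_{\gamma_n})$ is onto.

Evaluation on $m$ fixed generators of $\pi_1(M)$ embeds all the spaces of cocycles in $\vv^m$, on which we fix a positive definite inner product. After subtracting a coboundary and rescaling, $z_n$ is a unit vector orthogonal to the coboundaries for $\rho_n$. It still comes from $\pi_1(M_{\gamma_n})$, and it is still a coboundary on each $T'$. Pass to a subsequence so that $z_n\to z$. Then $z$ is a cocycle for $\rho$ of norm one, and
$$
\sigma_n:=\rho_n^{z_n}\longrightarrow\sigma:=\rho^z .
$$
The coboundary of any $v\in\vv$ for $\rho$ is the limit of its coboundaries for $\rho_n$, so it is orthogonal to $z$. Hence $[z]\neq0$.

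\emph{The unfilled tori.} Each $T'\neq T$ is a complete cusp of $M_{\gamma_n}$ on which $z_n$ is a coboundary. So $L_{\sigma_n}(s)^3=0$ for all $s\in H_1(T';\R)$, by Section~\ref{sec:torus}. In the limit $C_{z|_{T'}}$ is identically zero, and $[z|_{T'}]=0$ by Lemma~\ref{lem:torus}(ii).

\emph{The filled torus.} Choose real numbers $r_n\neq0$ with $r_n\gamma_n\to t$. For large $n$ the map $L_{\sigma_n}$ is defined on $H_1(T;\R)$, and
$$
A_n:=L_{\sigma_n}(r_n\gamma_n)\longrightarrow A:=L_\sigma(t).
$$
By \eqref{eq:exp},
$$
\exp(A_n/r_n)=\sigma_n(\gamma_n)=1 .
$$
Hence $A_n$ is diagonalizable over $\mathbf C$, with purely imaginary eigenvalues. These eigenvalues are those of $L_{\rho_n}(r_n\gamma_n)$. Like those of any element of $\so$, they have the form $\pm\ell_n,\pm\mathbf i\theta_n$ with $\ell_n,\theta_n\in\R$. Thus $\ell_n=0$ and
$$
A_n^3+\theta_n^2A_n=0 .
$$
The limit $A$ is nilpotent, so $\theta_n\to0$. We conclude that $C_{z|_T}(t)=A^3=0$.
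\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $K\subset H^1(M;\vv)$ consist of the classes that restrict to zero on every boundary torus other than $T$. Since $M$ is rigid, $K$ injects into $H^1(T;\vv)$. By \eqref{eq:stokes} its image is isotropic for $\omega_T$, so $\dim K\leq1$ by Lemma~\ref{lem:torus}(i). Define
$$
E=\big\{[t]\ \big|\ C_{z|_T}(t)=0\text{ for some nonzero }[z]\in K\big\}.
$$
This set is empty if $K=0$. Otherwise it is the zero set of a single cubic, and it has at most three points by Lemma~\ref{lem:torus}(ii).

Suppose that the conclusion fails for infinitely many slopes with directions outside $U$. By Theorem~\ref{thm:thurston} and compactness, we can choose among them distinct slopes $\gamma_n$ such that $M_{\gamma_n}$ is hyperbolic and not rigid, and $[\gamma_n]\to[t]\notin U$. Lemma~\ref{lem:limit} gives $[t]\in E\subset U$, a contradiction.
\end{proof}

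\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U$ in Theorem~\ref{thm:step} so small that its complement contains an interval. That interval contains infinitely many slopes. So infinitely many $M_\gamma$ are hyperbolic and rigid, with one cusp fewer than $M$. Apply the same argument to each of them, and repeat until no cusp is left. There are infinitely many choices at every step, and the closed manifolds obtained are infinitesimally projectively rigid Dehn fillings on $M$.
\end{proof}

\section{Rigid slopes}\label{sec:slopes}

Let $M$ be rigid. Following \cite[Section~7]{HP}, a slope $\gamma$ on $T$ is a \emph{rigid slope} if the restriction $H^1(M;\vv)\to H^1(\gamma;\vv)$ is nonzero. Let $K$ and $E$ be as in the proof of Theorem~\ref{thm:step}.

\begin{prop}\label{prop:slopes}
If $K\neq0$, then a slope $\gamma$ on $T$ is a rigid slope if and only if $[\gamma]\notin E$.
\end{prop}

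\begin{proof}
Let $[z]$ span $K$. By \eqref{eq:stokes}, the image of $H^1(M;\vv)$ in the symplectic plane $H^1(T;\vv)$ is orthogonal to $[z|_T]$, so it is the line spanned by $[z|_T]$. We must therefore show that $z$ is a coboundary on $\gamma$ if and only if $C_{z|_T}(\gamma)=0$.

If $z$ is a coboundary on $\gamma$, then $L_{\rho^z}(\gamma)=\log\rho^z(\gamma)$ is conjugate to $X(\gamma)$, and its cube is zero. For the converse, rotate $e_1,e_2$ so that $\gamma$ lies on the $t_1$--axis, and write $[z|_T]=[z_{\alpha,\beta}]$. If $C_{z|_T}(\gamma)=0$, then $\alpha=0$ by \eqref{eq:cubic}, and $z_{\alpha,\beta}(\gamma)=0$ by \eqref{eq:bending}.
\end{proof}

Since $E$ is empty when $K=0$, a rigid slope never lies in $E$. Thus $M_{\gamma_n}$ is rigid for large $n$ whenever the $\gamma_n$ are distinct and their directions converge to that of a rigid slope. This includes the case treated in \cite[Section~7]{HP}, where the $\gamma_n$ lie on a line parallel to a rigid slope.

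\begin{example}
The computations of \cite[Section~8]{HP} show that the exterior of the figure eight knot is rigid, and that the nonzero classes in $H^1(M;\vv)$ restrict trivially to the meridian. So the meridian lies in $E$. The cusp shape is $2\sqrt3\,\mathbf i$, and the slopes at angle $\pi/3$ from the meridian are $p/q=\pm2$. Hence, outside any neighborhood of $\{\infty,2,-2\}$ in $\R\cup\{\infty\}$, all but finitely many $p/q$--fillings are infinitesimally projectively rigid. The method says nothing about sequences of slopes that converge to one of these three values.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCL} S.~A. Ballas, D.~Cooper and A.~Leitner, \emph{The moduli space of marked generalized cusps in real projective manifolds}, arXiv:2008.09553.

\bibitem{BP} M.~Boileau and J.~Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

\bibitem{CLT} D.~Cooper, D.~D. Long and M.~B. Thistlethwaite, \emph{Computing varieties of representations of hyperbolic 3-manifolds into $SL(4,\R)$}, Experiment. Math. 15 (2006), 291--305.

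\bibitem{Daly} C.~Daly, \emph{Computer assisted projective rigidity}, arXiv:2408.08405.

\bibitem{FP} S.~Francaviglia and J.~Porti, \emph{Rigidity of representations in $SO(4,1)$ for Dehn fillings on 2-bridge knots}, Pacific J. Math. 238 (2008); arXiv:0712.1539.

\bibitem{Gar} H.~Garland, \emph{A rigidity theorem for discrete subgroups}, Trans. Amer. Math. Soc. 129 (1967), 1--25.

\bibitem{HP} M.~Heusener and J.~Porti, \emph{Infinitesimal projective rigidity under Dehn filling}, Geom. Topol. 15 (2011), 2017--2071; arXiv:0908.2863.

\bibitem{JM} D.~Johnson and J.~J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{Kap} M.~Kapovich, \emph{Deformations of representations of discrete subgroups of $SO(3,1)$}, Math. Ann. 299 (1994), 341--354.

\bibitem{Sca} K.~P. Scannell, \emph{Local rigidity of hyperbolic 3-manifolds after Dehn surgery}, Duke Math. J. 114 (2002), 1--14.

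\bibitem{Thu} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Weil} A.~Weil, \emph{On discrete subgroups of Lie groups II}, Ann. of Math. 75 (1962), 578--602; \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964), 149--157.

\end{thebibliography}

\end{document}
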